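\documentclass{amsart}
\usepackage[letterpaper, margin=1.4in]{geometry}
\usepackage{amssymb}
\usepackage[hidelinks]{hyperref}

\newcommand{\bC}{\mathbb{C}}
\newcommand{\bP}{\mathbb{P}}
\newcommand{\bR}{\mathbb{R}}
\newcommand{\bZ}{\mathbb{Z}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\Mbar}{\overline{\mathcal{M}}}
\newcommand{\Aut}{\mathrm{Aut}}
\newcommand{\val}{\mathrm{val}}
\newcommand{\bh}{\mathbf{h}}
\newcommand{\br}{\mathbf{r}}
\newcommand{\bw}{\mathbf{w}}
\newcommand{\tX}{\widetilde{X}}
\newcommand{\tD}{\widetilde{D}}
\newcommand{\tT}{\widetilde{T}}
\newcommand{\tb}{\widetilde{b}}
\newcommand{\tbeta}{\widetilde{\beta}}
\newcommand{\ep}{\epsilon}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\begin{document}
\title{Open/closed correspondence via rooted trees}
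\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of the open/closed correspondence of Liu-Yu. It equates the disk invariants of a smooth toric Calabi-Yau 3-fold $X$, bounded by a framed Aganagic-Vafa outer brane, with genus-zero Gromov-Witten invariants of a smooth toric Calabi-Yau 4-fold $\tX$. Rooting the localization graphs of $\tX$ at their marked point lets us sum them in closed form, as the exponential of a generating function of disks. The correspondence is the linear term of this exponential.
\end{abstract}
\maketitle

\section{Introduction}

Mayr \cite{Mayr01} and Lerche-Mayr \cite{LM01} predicted that holomorphic disks in a Calabi-Yau 3-fold can be counted by counting rational curves in a dual Calabi-Yau 4-fold. For smooth toric 3-folds with an outer brane of Aganagic-Vafa type \cite{AV00}, this \emph{open/closed correspondence} is a theorem of Liu-Yu \cite{LY21}. Their proof passes through the relative Gromov-Witten theory of a partial compactification of the 3-fold. At each stage it matches some localization graphs and shows that the remaining ones contribute zero.

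In this paper, we instead evaluate the graph sum of the 4-fold. The answer is an exact formula, valid for every framing, from which the correspondence can be read off.

\subsection{Main result: open/closed correspondence}
Let $X$ be a smooth toric Calabi-Yau 3-fold and $L\subset X$ an Aganagic-Vafa brane that is outer in a semi-projective partial compactification of $X$. Let $B$ be the invariant disk bounded by $L$, and let $f\in\bZ$ be a framing. We write $N^{X,L,f}_{\beta',d}$ for the disk invariant of class $\beta'+d[B]$.

\begin{theorem}[Open/closed correspondence \cite{LY21}]\label{thm:Main}
One can associate to $(X,L,f)$ a smooth toric Calabi-Yau 4-fold $\tX$ and an isomorphism $H_2(X,L;\bZ)\cong H_2(\tX;\bZ)$ with the following property. Let $\beta'\in H_2(X;\bZ)$ be effective, let $d\in\bZ_{>0}$, and let $\tbeta$ be the image of $\beta'+d[B]$. If $f$ is generic, then
$$
N^{X,L,f}_{\beta',d}=d\,N^{\tX}_{\tbeta,0}=N^{\tX}_{\tbeta,1},
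$$
where $N^{\tX}_{\tbeta,n}$ is the genus-zero, $n$-pointed closed invariant of $\tX$ defined in \eqref{eqn:Closed}.
\end{theorem}

The 4-fold and all three invariants are those of \cite{LY21}. As there, \emph{generic} excludes finitely many $f$ for each class. Definition \ref{def:Generic} specifies which ones.

\subsection{Main ingredient: an exponential formula}
Let $u_1,u_2$ be the equivariant parameters of the Calabi-Yau torus of $X$. The Calabi-Yau torus of $\tX$ has one more parameter, $u_4$. Throughout the paper,
$$
x=u_2/u_1,\qquad s=u_2-fu_1,\qquad \ep=s/u_1=x-f.
$$
The disk invariant $N^{X,L,f}_{\gamma,a}$ is the value at $x=f$ of a rational function $F_{\gamma,a}(x)$. The invariant $N^{\tX}_{\tbeta,1}$ is obtained from an equivariant invariant $\langle\alpha\rangle^{\tX}_{\tbeta}$ by setting $u_4=0$ and then $x=f$. We compute the result of the first substitution alone.

\begin{theorem}[Exponential formula]\label{thm:ExpIntro}
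For every $f\in\bZ$,
$$
\langle\alpha\rangle^{\tX}_{\tbeta}\Big|_{u_4=0}
=-\frac{1}{\ep d^2}\,[Q^{\beta'}y^d]\,
\exp\Big(-\ep d\sum_{\gamma,a}a\,F_{\gamma,a}(x)\,Q^\gamma y^a\Big).
$$
Here $\gamma$ runs over the effective classes of $X$, including $0$, the integer $a$ is positive, and $[Q^{\beta'}y^d]$ extracts a coefficient.
\end{theorem}

The linear term of the exponential contributes $F_{\beta',d}(x)$, and each higher term comes with a positive power of $\ep$. Setting $\ep=0$ gives Theorem \ref{thm:Main}.

\subsection{The basic example}
For $X=\bC^3$, only $\gamma=0$ occurs, and $F_{0,a}$ is the polynomial $\Delta_a$ of \eqref{eqn:F}. So every framing is generic. In degree $d=2$, Theorem \ref{thm:ExpIntro} gives
$$
F_{0,2}(x)-\frac{\ep}{2}F_{0,1}(x)^2=\frac{2x+1}{4}-\frac{x-f}{2}=\frac{2f+1}{4},
$$
which is the disk invariant of winding number $2$.

\subsection{Our techniques and earlier work}
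The 4-fold is $X\times\bC$ with one extra coordinate chart, centered at a fixed point $p_\infty$. We direct the edges of each localization graph away from the marked point, which lies over $p_\infty$. The Euler classes at the vertices can then be absorbed into the edges, one for each edge. After this, every factor has a finite value at $u_4=0$:
\begin{itemize}
\item an edge inside $X$ has the same value as in the theory of $X$;
\item an edge entering $p_\infty$ has value zero;
\item an edge leaving $p_\infty$ has a value proportional to the disk factor.
\end{itemize}
So the surviving trees are collections of disk graphs joined at the root, and their sum is an exponential.

We use two published formulas, both of which are also inputs to \cite{LY21}. One is the graph formula for toric varieties \cite{Kon95,GP99,Liu13}. The other is the expression of Fang-Liu \cite{FL13} for a disk invariant as a descendant invariant of $X$. No lemma or theorem proved in \cite{LY21} is used.

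The construction of $\tX$ is due to Liu-Yu, and so is the observation that the weights $u_4$ and $s$ remove the unwanted graphs. They factor Theorem \ref{thm:Main} into an open/relative correspondence \cite{LLLZ09,FL13} and a case of the log-local principle \cite{vGGR19}. Their sequel \cite{LY22} avoids relative invariants and compares the open and closed localization sums directly, for semi-projective orbifolds and rational framings. Yu-Zhang-Zong \cite{YZZ25} treat several branes, also by comparing localization sums. We do not reprove these extensions or the two intermediate correspondences.

Even with the relative step deleted, the argument of \cite[Section 4]{LY21} has to find the order of each graph along $u_4=0$ and then along $s=0$. It must also separate $f\ge0$ from $f<0$, and go through the vanishing again for the $1$-pointed invariant. Here one computation of edge factors, Lemma \ref{lem:Edges}, replaces these steps, and genericity is needed only for the final substitution.

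Cutting a localization graph at its marked vertex is a standard device going back to Givental \cite{Giv96}; see \cite{Mil26} for a recent use. Theorem \ref{thm:ExpIntro} resembles the Lagrange inversion that describes a change of framing \cite{AKV02}. To our knowledge it has not been stated for $\tX$ before.

\subsection{Organization of the paper}
Section \ref{sect:Geometry} constructs $\tX$. Section \ref{sect:GW} writes the graph formula in rooted form and defines the invariants. Section \ref{sect:Corr} proves Theorems \ref{thm:ExpIntro} and \ref{thm:Main}, as Theorems \ref{thm:Exp} and \ref{thm:OpenClosed}.

\section{Toric geometry and constructions}\label{sect:Geometry}

We follow the conventions of \cite[Section 2]{LY21} and refer to \cite{CLS11} for toric varieties. The tangent weights at a fixed point of a smooth toric variety form the basis dual to the generators of the corresponding cone.

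\subsection{Open geometry of \texorpdfstring{$(X,L,f)$}{(X,L,f)}}
All maximal cones in the fan of $X$ are 3-dimensional, and $X$ is an open toric subvariety of a semi-projective smooth toric Calabi-Yau 3-fold $X'$. The brane $L\cong S^1\times\bC$ meets exactly one invariant line $l$, which is non-compact in $X'$. The circle $L\cap l$ bounds a disk $B\subset l$ centered at a fixed point $p_0\in X$.

Write the ray generators as $b_1,\dots,b_R\in\bZ^2\times\{1\}$. We choose coordinates $u_1,u_2,u_3$ so that $p_0$ corresponds to the cone spanned by
$$
b_1=(1,0,1),\qquad b_2=(0,1,1),\qquad b_3=(0,0,1),
$$
and $l$ to the face spanned by $b_2,b_3$. This face lies on the boundary of the convex support of the fan of $X'$. Hence the fan of $X$ lies in the half-space $u_1\ge0$.

The Calabi-Yau torus of $X$ is $T'=\ker u_3$. Its weights at $p_0$ are $u_1,u_2,-u_1-u_2$, the first being the weight along $l$.

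\subsection{Closed geometry of \texorpdfstring{$\tX$}{the 4-fold}}
In $\bZ^4$, with coordinates $u_1,\dots,u_4$, put
$$
\tb_i=(b_i,0)\quad(1\le i\le R),\qquad \tb_{R+1}=(-1,-f,1,1),\qquad \tb_{R+2}=(0,0,1,1).
$$
The cones $\sigma+\bR_{\ge0}\tb_{R+2}$, for $\sigma$ in the fan of $X$, and their faces form the fan of $X\times\bC$. They lie in $u_1\ge0$. The cone $\sigma_\infty$ spanned by $\tb_{R+1},\tb_2,\tb_3,\tb_{R+2}$ lies in $u_1\le0$, and it meets $u_1=0$ in a cone of that fan. So adding $\sigma_\infty$ and its faces gives a fan, and we let $\tX$ be its toric variety. This is the 4-fold $\cO_Y(-D)$ of \cite[Section 2.4]{LY21}.

The generators of $\sigma_\infty$ have the integral dual basis $-u_1$, $s$, $u_3-u_4-s$, $u_1+u_4$, so $\tX$ is smooth. It is Calabi-Yau because $u_3(\tb_i)=1$ for all $i$. Its Calabi-Yau torus is $\tT'=\ker u_3$. Setting $u_4=0$ restricts to the subtorus $T'$, which acts on $X\times\bC$ through the first factor.

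The fixed points of $\tX$ are those of $X=X\times\{0\}$ and the point $p_\infty$ given by $\sigma_\infty$. The compact invariant lines are those of $X$ and the line $\bar l=l\cup\{p_\infty\}$. The $\tT'$-weights at the two ends of $\bar l$ are as follows.
\begin{equation}\label{eqn:Weights}
\begin{array}{c|c|ccc}
 & T\bar l & \cO(f) & \cO(-f-1) & \cO(-1)\\ \hline
p_0 & u_1 & u_2 & -u_1-u_2-u_4 & u_4\\
p_\infty & -u_1 & s & -s-u_4 & u_1+u_4
\end{array}
\end{equation}
The last three columns are the summands of the normal bundle of $\bar l$. The degree of each is the difference of its two weights divided by $u_1$.

Let $\tD$ and $\tD_2$ be the toric divisors of $\tb_{R+1}$ and $\tb_2$, and let $\alpha=[\tD][\tD_2]\in H^4_{\tT'}(\tX)$. The only fixed point on $\tD$ is $p_\infty$, so
\begin{equation}\label{eqn:Alpha}
\alpha|_{p_\infty}=-u_1s,\qquad \alpha|_p=0\ \text{ for every other fixed point }p.
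\end{equation}

\subsection{Second homology groups}
A smooth toric variety with a fixed point is simply connected. Intersection with the toric divisors identifies its $H_2$ with the lattice of linear relations among its ray generators. The relations among the $\tb_i$ that omit $\tb_{R+1}$ are exactly the relations among the $b_i$, and $\tD\cdot\bar l=1$. Hence
$$
H_2(\tX;\bZ)=H_2(X;\bZ)\oplus\bZ[\bar l].
$$
Since $H_2(L;\bZ)=0$ and $\partial B$ generates $H_1(L;\bZ)$, the exact sequence of the pair gives $H_2(X,L;\bZ)=H_2(X;\bZ)\oplus\bZ[B]$. The isomorphism of Theorem \ref{thm:Main} is the identity on $H_2(X;\bZ)$ and sends $[B]$ to $[\bar l]$. Thus $\tbeta=\beta'+d[\bar l]$.

\section{Gromov-Witten invariants and localization computations}\label{sect:GW}

\subsection{Decorated trees}\label{sect:Trees}
Let $Z$ be $X$ or $\tX$, with its Calabi-Yau torus. The only linear relation among the tangent weights at a fixed point is that they sum to zero. In particular they are pairwise independent, so this torus has the same fixed stable maps as the full torus. We write $\langle\cdots\rangle^Z_\beta$ for its genus-zero equivariant invariants, defined by virtual localization.

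A \emph{decorated tree} $\Gamma$ of class $\beta$ is a finite tree with the following labels. Each vertex $v$ has a fixed point $p_v$. Each edge $e$ has a degree $d_e\ge1$ and a compact invariant line $l_e$ joining the points at its two ends. We require $\sum_e d_e[l_e]=\beta$.

Let $\pi_e:\bP^1\to l_e$ be the degree-$d_e$ cover totally ramified at the fixed points. Let $\omega_{e,v}$ be the weight of $T_{p_v}l_e$ divided by $d_e$. Writing $\mathrm{e}$ for the equivariant Euler class and $m$ for the moving part, put
$$
\bw(p)=\mathrm{e}(T_pZ),\qquad
\bh(e)=\frac{\mathrm{e}(H^1(\pi_e^*TZ)^m)}{\mathrm{e}(H^0(\pi_e^*TZ)^m)},\qquad
V(\omega_1,\dots,\omega_k)=\frac{(\omega_1^{-1}+\dots+\omega_k^{-1})^{k-3}}{\omega_1\cdots\omega_k}.
$$
For $k\ge3$ the last expression is $\int_{\Mbar_{0,k}}\prod_i(\omega_i-\psi_i)^{-1}$. For $k=1,2$ it gives the usual unstable values $\omega_1$ and $(\omega_1+\omega_2)^{-1}$. Let $V_v=V((\omega_{e,v})_{e\ni v})$.

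The graph formula \cite{Kon95,GP99}, \cite[Theorem 73 and Lemma 61]{Liu13} states that for $\beta\neq0$,
\begin{equation}\label{eqn:Graph}
\langle\ \rangle^Z_\beta=\sum_\Gamma\frac{1}{|\Aut(\Gamma)|}\prod_e\frac{\bh(e)}{d_e}\prod_v\bw(p_v)^{\val(v)-1}V_v.
\end{equation}
With one marked point, the sum runs over pairs $(\Gamma,o)$, where $o$ is a vertex called the \emph{root}, and $\Aut(\Gamma,o)$ replaces $\Aut(\Gamma)$. For an insertion $\theta\in H^*(Z)$, taken equivariantly, or $\theta/(z-\psi)$, the factor $V_o$ is replaced respectively by
\begin{equation}\label{eqn:Marked}
\theta|_{p_o}\,V_o\sum_{e\ni o}\omega_{e,o}^{-1}
\qquad\text{or}\qquad
\theta|_{p_o}\,V\big(z,(\omega_{e,o})_{e\ni o}\big).
\end{equation}

\subsection{Directed edges}
For a directed edge $e$ starting at $v$, define
$$
\br(e)=\bw(p_v)\,\bh(e)/d_e.
$$
In a rooted tree, direct all edges away from the root. Then $\val(o)$ edges start at the root, and $\val(v)-1$ edges start at any other vertex $v$. Therefore
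\begin{equation}\label{eqn:Root}
\prod_e\frac{\bh(e)}{d_e}\prod_v\bw(p_v)^{\val(v)-1}=\frac{1}{\bw(p_o)}\prod_e\br(e).
\end{equation}

We use the convention $\prod_{k=i}^jc_k=\prod_{k=j+1}^{i-1}c_k^{-1}$ for $j<i$. With it, $\prod_{k=i}^jc_k\cdot\prod_{k=j+1}^nc_k=\prod_{k=i}^nc_k$ for all integers $i,j,n$.

\begin{lemma}\label{lem:R}
Let $e$ start at $v$, and put $a=d_e$ and $\omega=\omega_{e,v}$. Let the normal bundle of $l_e$ be $\bigoplus_i\cO(n_i)$, with weights $\lambda_i$ at $p_v$. Then
\begin{equation}\label{eqn:R}
\br(e)=\frac{(-1)^a\,\omega^{1-2a}}{(a!)^2}\prod_i\prod_{k=1}^{an_i}(\lambda_i-k\omega)^{-1}.
\end{equation}
\end{lemma}

\begin{proof}
The bundle $\pi_e^*\cO(n_i)$ has weights $\lambda_i-k\omega$ on its cohomology, with $0\le k\le an_i$ for $H^0$ and $an_i<k<0$ for $H^1$. It contributes $\prod_{k=0}^{an_i}(\lambda_i-k\omega)^{-1}$ to $\bh(e)$. The nonzero weights on $H^0(\pi_e^*Tl_e)$ are $k\omega$ with $0<|k|\le a$, and their product is $(-1)^a(a!)^2\omega^{2a}$. Now multiply by $\bw(p_v)/a=\omega\prod_i\lambda_i$.
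\end{proof}

\subsection{Disk invariants of \texorpdfstring{$(X,L,f)$}{(X,L,f)}}
Let $\phi\in H^6_{T'}(X)$ be the class of the point $p_0$. It restricts to $\bw(p_0)$ at $p_0$ and to zero at the other fixed points. By \eqref{eqn:Marked} and \eqref{eqn:Root},
\begin{equation}\label{eqn:Descendant}
\Big\langle\frac{\phi}{z-\psi}\Big\rangle^X_\gamma
=\sum_{(\Gamma,o):\,p_o=p_0}\frac{V\big(z,(\omega_{e,o})_{e\ni o}\big)}{|\Aut(\Gamma,o)|}\prod_{v\ne o}V_v\prod_e\br(e).
\end{equation}
For $\gamma=0$ we take the right side as the definition. It consists of the one-vertex tree and equals $z$.

We may substitute $z=u_1/a$ in \eqref{eqn:Descendant}. Indeed, the only denominators involving $z$ are $z$ and $z+\omega_{e,o}$, and $\omega_{e,o}$ is a multiple of $u_2$ or $u_1+u_2$ because $l$ is not compact in $X$. Define
\begin{equation}\label{eqn:F}
\Delta_a(x)=\frac{(-1)^{fa}}{a\cdot a!}\prod_{k=1}^{a-1}(ax+k),\qquad
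F_{\gamma,a}(x)=\Delta_a(x)\cdot\frac{a}{u_1}\Big\langle\frac{\phi}{u_1/a-\psi}\Big\rangle^X_\gamma.
\end{equation}
As $\Mbar_{0,1}(X,\gamma)$ has virtual dimension $1$, the second expression is homogeneous of degree $0$. So it is a rational function of $x$.

The \emph{disk invariant} $N^{X,L,f}_{\gamma,a}$ is the localized virtual count of stable disks of class $\gamma+a[B]$, restricted to $u_2=fu_1$ \cite{KL01,FL13}. A fixed stable disk is a degree-$a$ cover of $B$, possibly with a closed curve attached at $p_0$. Fang-Liu \cite[proof of Proposition 3.4]{FL13} evaluate this count as
\begin{equation}\label{eqn:FL}
N^{X,L,f}_{\gamma,a}=F_{\gamma,a}(f).
\end{equation}
The same formula is quoted in \cite[Section 3.3.2]{LY21}.

\begin{definition}\label{def:Generic}
The framing $f$ is \emph{generic} for $(\beta',d)$ if $F_{\gamma,a}(x)$ has no pole at $x=f$ whenever $1\le a\le d$ and both $\gamma$ and $\beta'-\gamma$ are effective.
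\end{definition}

There are finitely many such pairs $(\gamma,a)$, because $X$ is quasi-projective. Each function $F_{\gamma,a}$ depends on $f$ only through a sign. So all but finitely many $f$ are generic.

\subsection{Closed invariants of \texorpdfstring{$\tX$}{the 4-fold}}
Following \cite[Section 3.5.1]{LY21}, set
\begin{equation}\label{eqn:Closed}
N^{\tX}_{\tbeta,0}=\big(s\,\langle\ \rangle^{\tX}_{\tbeta}\big)\Big|_{u_4=0}\Big|_{s=0},\qquad
N^{\tX}_{\tbeta,1}=\langle\alpha\rangle^{\tX}_{\tbeta}\Big|_{u_4=0}\Big|_{s=0}.
\end{equation}
The restrictions are taken in the order shown, as in \cite[Section 4.2]{LY21}. Their existence is part of what we prove. The two invariants are related by the divisor equation, which holds before any restriction.

\begin{lemma}\label{lem:Divisor}
We have $\langle\alpha\rangle^{\tX}_{\tbeta}=d\,s\,\langle\ \rangle^{\tX}_{\tbeta}$.
\end{lemma}

\begin{proof}
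By \eqref{eqn:Weights}, \eqref{eqn:Alpha} and \eqref{eqn:Marked}, marking a vertex $o$ multiplies the contribution of $\Gamma$ by $s\sum_{e\ni o}d_e$ if $p_o=p_\infty$, and by $0$ otherwise. The sum of these numbers over all vertices is $ds$, since the edges over $\bar l$ have total degree $d$. By the orbit-stabilizer theorem, summing over vertices with weight $1/|\Aut(\Gamma)|$ is the same as summing over rooted trees with weight $1/|\Aut(\Gamma,o)|$.
\end{proof}

\section{Correspondences}\label{sect:Corr}

\subsection{The three kinds of edges}
In this subsection and the next, $f$ is any integer.

\begin{lemma}\label{lem:Edges}
All factors $V_v$ and $\br(e)$ of decorated trees of $\tX$ are regular along $u_4=0$. For a directed edge $e$ of degree $a$, the restriction $\br(e)|_{u_4=0}$ equals
\begin{enumerate}
\item[(a)] the factor $\br(e)$ computed in $X$, if $l_e\subset X$;
\item[(b)] zero, if $e$ goes from $p_0$ to $p_\infty$;
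\item[(c)] $-as\,\Delta_a(x)$, if $e$ goes from $p_\infty$ to $p_0$.
\end{enumerate}
\end{lemma}

\begin{proof}
The denominators at a vertex $v$ are the $\omega_{e,v}$, the sums $\omega_{e,v}+\omega_{e',v}$, and the $\lambda_i-k\omega_{e,v}$ with $n_i>0$. We check that these stay nonzero at $u_4=0$. If $p_v\in X$, they involve only the three weights tangent to $X$, which remain pairwise independent. If $p_v=p_\infty$, each $\omega_{e,v}$ is a negative multiple of $u_1$, and each $\lambda_i$ with $n_i>0$ becomes $\pm s$.

(a) The extra normal direction in $X\times\bC$ has degree $0$, so it contributes an empty product to \eqref{eqn:R}.

(b) The summand $\cO(-1)$ in \eqref{eqn:Weights} contributes $\prod_{k=0}^{a-1}(u_4+k\omega)$, which is divisible by $u_4$.

(c) Put $\eta=u_1/a$, so that $\omega=-\eta$. At $u_4=0$, the three normal summands in \eqref{eqn:Weights} contribute
$$
\prod_{k=1}^{fa}(s+k\eta)^{-1},\qquad
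(-1)^{(f+1)a}\prod_{k=0}^{(f+1)a-1}(s+k\eta),\qquad
a!\,\eta^a.
$$
Since $s+fa\eta=u_2$, the product of the first two is $(-1)^{(f+1)a}\,s\prod_{k=1}^{a-1}(u_2+k\eta)$. The prefactor in \eqref{eqn:R} is $(-1)^{a+1}\eta^{1-2a}/(a!)^2$. As $u_2/\eta=ax$, we obtain
\[
\br(e)|_{u_4=0}=-(-1)^{fa}\,\frac{s}{a!}\prod_{k=1}^{a-1}(ax+k)=-as\,\Delta_a(x).\qedhere
\]
\end{proof}

\subsection{The exponential formula}
The following is Theorem \ref{thm:ExpIntro} with the exponential expanded.

\begin{theorem}\label{thm:Exp}
The invariant $\langle\alpha\rangle^{\tX}_{\tbeta}$ is regular along $u_4=0$, and
\begin{equation}\label{eqn:Exp}
\langle\alpha\rangle^{\tX}_{\tbeta}\Big|_{u_4=0}
=\sum_{k=1}^d\frac{(-\ep)^{k-1}d^{k-2}}{k!}
\sum_{\substack{a_1+\dots+a_k=d\\ \gamma_1+\dots+\gamma_k=\beta'}}\ \prod_{j=1}^ka_jF_{\gamma_j,a_j}(x),
\end{equation}
where the $a_j$ are positive and the $\gamma_j$ are effective, possibly zero.
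\end{theorem}

\begin{proof}
By \eqref{eqn:Alpha}, \eqref{eqn:Marked} and \eqref{eqn:Root},
$$
\langle\alpha\rangle^{\tX}_{\tbeta}
=\frac{-u_1s}{\bw(p_\infty)}\sum_{(\Gamma,o):\,p_o=p_\infty}
\frac{V_o\sum_{e\ni o}\omega_{e,o}^{-1}}{|\Aut(\Gamma,o)|}\prod_{v\neq o}V_v\prod_e\br(e).
$$
By \eqref{eqn:Weights} and Lemma \ref{lem:Edges}, we may set $u_4=0$ in each factor. The factor in front becomes $-1/(u_1s)$.

Every vertex other than the root is the endpoint of a directed edge. So by Lemma \ref{lem:Edges}(b), we need only keep the trees whose root is the sole vertex over $p_\infty$. Such a tree is an unordered collection of $k\ge1$ \emph{branches} joined at the root. The $j$-th branch is an edge over $\bar l$ of some degree $a_j$, followed by a decorated tree of $X$ that is rooted over $p_0$ and has some class $\gamma_j$. The only constraints are $\sum a_j=d$ and $\sum\gamma_j=\beta'$. Ordering the branches replaces $1/|\Aut(\Gamma,o)|$ by $1/k!$ times the automorphism factors of the individual branches.

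The weights $\omega_{e,o}$ at the root are the $-u_1/a_j$, so
$$
V_o\sum_{e\ni o}\omega_{e,o}^{-1}=\Big(-\frac{d}{u_1}\Big)^{k-2}\prod_{j=1}^k\Big(-\frac{a_j}{u_1}\Big).
$$
We assign the factor $-a_j/u_1$ to the $j$-th branch.

Now sum over the branches with given $(\gamma,a)$. The first edge contributes $-as\Delta_a(x)$ by Lemma \ref{lem:Edges}(c). At its other end it has weight $u_1/a$, which enters the vertex factor in the position of $z$ in \eqref{eqn:Descendant}. By Lemma \ref{lem:Edges}(a), the sum over the trees of $X$ is therefore \eqref{eqn:Descendant} at $z=u_1/a$. These branches contribute in total
$$
\Big(-\frac{a}{u_1}\Big)\cdot\big(-as\,\Delta_a(x)\big)\cdot\Big\langle\frac{\phi}{u_1/a-\psi}\Big\rangle^X_\gamma=s\,a\,F_{\gamma,a}(x).
$$
The coefficient of $\prod_ja_jF_{\gamma_j,a_j}(x)$ is thus
\[
-\frac{1}{u_1s}\cdot\frac{1}{k!}\Big(-\frac{d}{u_1}\Big)^{k-2}s^k=\frac{(-\ep)^{k-1}d^{k-2}}{k!}.\qedhere
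\]
\end{proof}

\subsection{Open/closed correspondence}
Section \ref{sect:Geometry} provides the 4-fold and the isomorphism in Theorem \ref{thm:Main}. It remains to compare the invariants.

\begin{theorem}\label{thm:OpenClosed}
If $f$ is generic for $(\beta',d)$, then the restrictions \eqref{eqn:Closed} exist and
$$
N^{X,L,f}_{\beta',d}=d\,N^{\tX}_{\tbeta,0}=N^{\tX}_{\tbeta,1}.
$$
\end{theorem}

\begin{proof}
By Definition \ref{def:Generic}, each $F_{\gamma_j,a_j}$ in \eqref{eqn:Exp} is regular at $\ep=0$. Setting $\ep=0$ leaves only the term $k=1$, so $N^{\tX}_{\tbeta,1}=F_{\beta',d}(f)$. This equals $N^{X,L,f}_{\beta',d}$ by \eqref{eqn:FL}, and it equals $d\,N^{\tX}_{\tbeta,0}$ by Lemma \ref{lem:Divisor}.
\end{proof}

\begin{remark}
The proof needs only the functions $F_{\gamma,a}$ to be regular at $x=f$, not their individual graph contributions. According to \cite[Section 3.3.1]{LY21}, the results of \cite{FL13} make the disk invariants well-defined at every integer framing. Granting this further input, which we have not used, Theorem \ref{thm:OpenClosed} holds for all $f\in\bZ$.
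\end{remark}

\end{document}
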